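\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lib}{\mathbb L}
\newcommand{\libc}{\widehat{\mathbb L}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cale}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\CE}{\mathscr C^*}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
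\newcommand{\bR}{\mathbf R}
\newcommand{\oF}{\overline F}
\newcommand{\timest}{\,\widetilde\times\,}
\newcommand{\hot}{\widehat\otimes}
\newcommand{\re}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Lie models of relative universal fibrations\\ beyond the nilpotent case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a finite connected complex with a finite nilpotent cover, and let $A$ be an arbitrary subcomplex. We prove that the entire universal fibration
$$
X\longrightarrow B(*,\aut^A(X),X)\longrightarrow B\aut^A(X)
$$
is rationally equivalent to the homotopy orbits, under an arithmetic group, of the realization of a sequence of complete differential graded Lie algebras
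$$
L\longrightarrow L\timest\g\longrightarrow\g,
$$
where $\g$ consists of relative derivations of $L$. Neither $A$ nor the holonomy is assumed nilpotent, and $A$ may be disconnected. The group $\pi_0\aut^A(X)$ is shown to be arithmetic modulo a finite kernel, and the rational cohomology ring of $B\aut^A(X)$ is expressed as the cohomology of an arithmetic group. For a finite pair subject to no hypothesis, the same construction describes the relative self equivalences of the Bousfield--Kan tower.
\end{abstract}

\section*{Introduction}

Let $A$ be a subcomplex of a finite connected complex $X$. Write $\aut^A(X)$ for the monoid of self homotopy equivalences of $X$ that restrict to the identity of $A$, and $\cale^A(X)$ for its group of components. Fibrations with fibre $X$ containing a trivialized subfibration with fibre $A$ are the pullbacks of
\begin{equation}\label{univ}
X\longrightarrow B(*,\aut^A(X),X)\longrightarrow B\aut^A(X),
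\end{equation}
see \cite[Appendix B]{HL}. A subgroup $G\subset\cale^A(X)$ determines a submonoid $\aut^A_G(X)$, and a covering $B\aut^A_G(X)$ of the base over which the holonomy lies in $G$.

Rational models of (\ref{univ}) are available under two kinds of restrictions. The first is to replace the base by a nilpotent covering. This goes back to Sullivan \cite{Su} and Tanr\'e \cite{Ta}, and to Berglund and Saleh \cite{BSa} for pairs. The most general result of this kind is due to F\'elix, Fuentes and Murillo \cite[Theorem 0.1]{FFM2}, building on \cite{FFM1}. They assume that $A$ and $X$ are connected and nilpotent, and that $G$ is determined by a group of self equivalences acting nilpotently on homology. They then model the universal fibration of the rationalized pair, with holonomy in the rationalization of $G$, by a twisted product $L\timest\mathcal Der^ML$. Here $M\subset L$ is a Lie model of $A\subset X$.

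The second restriction is simple connectivity. Developing a suggestion of Sullivan \cite[p.~314]{Su}, Berglund and Zeman \cite{BZ} describe all of $B\aut(X)$, for $X$ simply connected, as the homotopy orbits of an arithmetic group acting on the realization of a Lie algebra. Berglund and Stoll \cite{BSt} do the same for $B\aut^A(X)$ when both $A$ and $X$ are simply connected, and they also treat automorphisms of bundles.

These results do not reach the full classifying space of a nilpotent complex which is not simply connected. Nor do they cover a simply connected manifold whose boundary is disconnected or not nilpotent, or a general complex with finite fundamental group. In this paper we drop every hypothesis on $A$ and on the holonomy, and only ask that $X$ be {\em virtually nilpotent}, meaning that it has a finite nilpotent cover.

Choose such a cover $Y\to X$, associated with a characteristic subgroup. Let $F$ be its deck group and $B\subset Y$ the preimage of $A$. Denote by $X_\Q$ the fibrewise rationalization of $X\to BF$. If $X$ is nilpotent one may take $F=1$, and then $X_\Q$ is the usual rationalization. In \S2 we attach to $(Y,B)$ an equivariant pair $M\subset L$ of free complete differential graded Lie algebras (cdgl's), together with a map $\eta\colon Y\to\re L$ to the realization of $L$. A superscript $\eta$ will indicate the component containing the image of $Y$.

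The automorphisms of $L$ which normalize $F$, and act on $M$ as automorphisms of the covering $B\to A$ do, give rise to an affine group scheme. It splits as $\bU\rtimes\bR$ with $\bU$ pro-unipotent and $\bR$ reductive. Put $R=\bR(\Q)$. Let $\g$ be the cdgl formed by the Lie algebra of $\bU$ in degree $0$ and, in positive degrees, by all equivariant derivations of $L$ that vanish on $M$. Our first result is the following, see Theorem \ref{main}.

\begin{theorem}\label{intro1}
Let $X$ be virtually nilpotent and let $A$ be any non-empty subcomplex. The universal fibration
$$
X_\Q\longrightarrow B(*,\aut^A(X_\Q),X_\Q)\longrightarrow B\aut^A(X_\Q)
$$
has the homotopy type of
$$
\re L^\eta_{hF}\longrightarrow\re{L\timest\g}^\eta_{hR}\longrightarrow\re\g_{h(R/F)}.
$$
\end{theorem}

Theorem \ref{main} also covers $A=\emptyset$, up to an Eilenberg--Mac Lane space of a finite central subgroup of $F$, and it allows the holonomy to be confined to any algebraic subgroup. For a nilpotent pair and a unipotent subgroup it reduces to \cite[Theorem 0.1]{FFM2}, see Remark \ref{recover}.

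To return from $X_\Q$ to $X$ we need the next statement, proved as Theorem \ref{arith}.

\begin{theorem}\label{intro2}
Let $X$ be virtually nilpotent and let $A$ be any subcomplex. Then $\cale^A(X)$ maps with finite kernel onto an arithmetic subgroup of a linear algebraic group with reductive quotient $\bR/\oF$, where $\oF$ is the image of $F$.
\end{theorem}

For $A$ empty or a point, arithmeticity is the theorem of Sullivan \cite{Su} and Wilkerson \cite{Wi}; Goldman \cite{Go} gives a complete proof for nilpotent spaces. It is also known for finite fundamental groups \cite{Tr,BKK} and for aspherical spaces \cite{BaGr}, and for simply connected pairs it is due to Espic--Saleh \cite{ES} and Kupers \cite{Ku}. Dror, Dwyer and Kan \cite{DDK} proved finiteness properties for virtually nilpotent spaces.

Let $\Gamma\subset R/\oF$ be the image of $\cale^A(X)$, and $\widetilde\Gamma\subset R$ its preimage. Theorem \ref{integral} and Corollary \ref{cohom} give:

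\begin{theorem}\label{intro3}
Let $X$ be virtually nilpotent and let $A$ be any subcomplex. There is a map from the fibration {\rm(\ref{univ})} to
$$
\re L^\eta_{h\oF}\longrightarrow\re{L\timest\g}^\eta_{h\widetilde\Gamma}\longrightarrow\re\g_{h\Gamma}
$$
which is a rational homology equivalence on fibres, total spaces and bases. Moreover, as graded algebras,
$$
H^*(B\aut^A(X);\Q)\cong H^*\bigl(\Gamma;H^*(\CE(\g))\bigr),
$$
where $\CE(\g)$ denotes the continuous Chevalley--Eilenberg cochains.
\end{theorem}

This applies, for instance, to every compact connected smooth manifold with finite fundamental group, relative to its boundary, whatever that boundary is. In the simply connected case it gives back the formulas of \cite{BZ,BSt} for self equivalences. In general our $\g$ is complete with homology of finite type, rather than of finite type itself. We do not consider bundles.

Example \ref{wedge} shows that the hypothesis on $X$ cannot be omitted from Theorem \ref{intro3}. Theorem \ref{intro1}, however, extends to all finite pairs if self equivalences are required to be continuous. Take $F=1$, and let $X^\wedge$ be the pro-space of Postnikov sections of the Bousfield--Kan $\Q$-tower of $X$. Theorem \ref{tower} says:

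\begin{theorem}\label{intro4}
For every finite connected complex $X$ and every subcomplex $A$, there is a homotopy equivalence $B\aut^A(X^\wedge)\simeq\re\g_{hR}$. The associated fibration with fibre $\Q_\infty X$ has total space $\re{L\timest\g}^\eta_{hR}$.
\end{theorem}

The proofs do not depend on \cite{FFM2}. Instead of comparing fibration sequences, we identify the monoid of relative self equivalences with a simplicial group of honest automorphisms of $L$. Several ingredients are borrowed. Our models are a relative and equivariant form of Chen's formal connections \cite{Ch}. They use Maurer--Cartan generators to record components, as in \cite{BFMT}, and relative minimality, as in \cite{ES}. The exponential action of derivations appears in \cite{Be2,LS,BSt}. The use of a Levi decomposition and its consequence for cohomology are taken from \cite{BZ}, and the induction in \S4 follows the scheme of \cite{Su}.

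Section 1 gathers background. In \S2 we construct Lie models of arbitrary finite pairs and show that they compute relative mapping spaces. Theorems \ref{intro1} and \ref{intro4} are proved in \S3, and Theorems \ref{intro2} and \ref{intro3} in \S4. Section 5 contains examples.

\section{Preliminaries}

Vector spaces are rational and homologically graded, $W^\sharp$ is the dual of $W$, and (co)homology is rational unless coefficients are displayed. Spaces are simplicial sets, replaced by Kan complexes whenever their self maps are considered. We write $\Omega(P)$ for the polynomial forms on $P$, with $k$-forms in degree $-k$ and differential $\delta$. The forms vanishing on $P'\subset P$ are $\Omega(P,P')$, and $\Omega_n=\Omega(\Delta^n)$.

\subsection{Complete Lie algebras and their realization}

In this paper a {\em cdgl} is the limit $K=\varprojlim K_m$ of a tower of surjections between finite dimensional nilpotent differential graded Lie algebras (dgl's). Morphisms and derivations are continuous, and $\Omega\hot K=\varprojlim\Omega\otimes K_m$. A cdgl is {\em connected} if it is non-negatively graded. For $W$ finite dimensional, $\libc(W)$ is the completed free Lie algebra. If $L=\libc(W)$, then $L^n$ is the closed ideal of brackets of length at least $n$.

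As realization we use the simplicial set of Maurer--Cartan elements
$$
\re K=\MC(\Omega_\bullet\hot K),
$$
which is homotopy equivalent to the one in \cite{BFMT,FFM2}. A map $P\to\re K$ is the same as a Maurer--Cartan element of $\Omega(P)\hot K$. For $a\in\MC(K)$, put $d_a=d+\ad_a$. Translation by $a$ identifies $\re{(K,d_a)}$ with $\re K$. We use the following standard facts.

\begin{itemize}
\item[(R1)] $\re K$ is a Kan complex, surjections are sent to fibrations, and $\pi_{n+1}(\re K,a)\cong H_n(K,d_a)$ for $n\ge0$, with the Baker--Campbell--Hausdorff (BCH) product on $H_0$. If $K$ is connected, so is $\re K$. If $K$ is finite dimensional, the components of $\re K$ are nilpotent. See \cite{Hi,Ge,Be1}.
\item[(R2)] A morphism of nilpotent dgl's which is a quasi-isomorphism on the successive quotients of the lower central series induces a homotopy equivalence of realizations \cite{DR}.
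\item[(R3)] For $K$ connected, $\CE(K)=\varinjlim\CE(K_m)$ is a Sullivan algebra with realization $\re K$. If $H(K)$ has finite type, then $\re K$ is nilpotent and $\CE(K)\to\Omega(\re K)$ is a quasi-isomorphism. If $Y$ is finite and connected and a map $Y\to\re K$ induces a quasi-isomorphism $\CE(K)\to\Omega(Y)$, then this map is the Bousfield--Kan completion $Y\to\Q_\infty Y$. See \cite[\S\S10--12]{BoGu}.
\end{itemize}

Recall from \cite{BK} that $\Q_\infty Y$ is local with respect to rational homology equivalences, and that $Y$ is {\em $\Q$-good} if $Y\to\Q_\infty Y$ is such an equivalence. Nilpotent spaces are $\Q$-good, and their completion is their rationalization.

Let $\g$ be a connected cdgl acting on a cdgl $L$ by derivations. The twisted product $L\timest\g$ contains both factors as sub dgl's and has $[\theta,x]=\theta(x)$. Assume that it is a cdgl. Let $\cP_n$ be the degree $0$ part of $\Omega_n\hot\g$ with the BCH product, and let $\exp_n\g\subset\cP_n$ be the subgroup of cycles. The simplicial group $\exp_\bullet\g$ acts on $\re L$ by exponentiating derivations, and $\pi_0\exp_\bullet\g=H_0(\g)$. The next lemma is essentially known, compare \cite{Hi,Be2}.

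\begin{lemma}\label{borel}
The simplicial group $\cP$ is contractible, and the gauge action gives natural isomorphisms
$$
\cP/\exp_\bullet\g\cong\re\g,\qquad \cP\times_{\exp_\bullet\g}\re L\cong\re{L\timest\g}.
$$
\end{lemma}

\begin{proof}
As a simplicial set, $\cP$ is the limit of a tower of surjections of simplicial vector spaces, each a finite sum of copies of the contractible $\Omega^k_\bullet$. So it is contractible. For a non-negatively graded complex $I$ we have $H_{-1}(\Omega_n\otimes I)=0$. Induction along central extensions then shows that $\cP_n$ acts transitively on $\MC(\Omega_n\hot\g)$, and the stabilizer of $0$ is $\exp_n\g$. Finally, $\re{L\timest\g}\to\re\g$ is $\cP$-equivariant with fibre $\re L$ over $0$, and a cycle $\theta$ acts on this fibre by $e^\theta$.
\end{proof}

\subsection{Algebraic and arithmetic groups}

Algebraic groups are linear, defined over $\Q$, and possibly disconnected. We need the following, see \cite{Mo,Bo,Se} and the summary in \cite[\S2.2]{BZ}.

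\begin{itemize}
\item[(G1)] An algebraic group is the semidirect product of its unipotent radical and a reductive subgroup, called a Levi subgroup. Representations of reductive groups are semisimple.
\item[(G2)] Arithmetic subgroups are finitely generated and preserve a lattice in each representation. Their intersections with algebraic subgroups and their images under surjective morphisms are arithmetic. A subgroup of a unipotent group is arithmetic if and only if it is finitely generated and Zariski dense, and its inclusion is then its rationalization.
\end{itemize}

\begin{lemma}\label{lattice}
The finite dimensional representations of a finitely generated group which preserve a lattice are closed under subquotients, tensor products and extensions.
\end{lemma}

\begin{proof}
Only extensions need an argument. Split $0\to W'\to W\to W''\to0$ linearly, and take invariant lattices $\Lambda'\subset W'$ and $\Lambda''\subset W''$. For some $m$, the generators and their inverses send $\Lambda''$ into $\frac1m\Lambda'\oplus\Lambda''$. This lattice is then invariant.
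\end{proof}

\subsection{Relative fibrations and finite covers}

From now on $X$ is a finite connected ordered simplicial complex and $A$ is any subcomplex. We fix a characteristic subgroup of finite index in $\pi_1X$, with associated cover $Y\to X$ and deck group $F$. The preimage of $A$ is denoted by $B$. If $X$ is virtually nilpotent we can arrange that $Y$ is nilpotent, by intersecting the finitely many subgroups of a suitable index. Let $X_\Q=(\Q_\infty Y)_{hF}$ be the fibrewise completion of $X\to BF$, regarded as a space under $A$.

Let $\Phi$ be the finite group of pairs $\phi=(\alpha,\beta)$, where $\alpha\in\Aut F$ and $\beta$ is an automorphism of $B$ over $A$ such that $\beta g=\alpha(g)\beta$ for all $g\in F$. With $c_g$ denoting conjugation, $g\mapsto(c_g,g)$ is a homomorphism $F\to\Phi$. It is injective if $A\neq\emptyset$.

Let $T\supset B$ be a connected Kan complex with a free $F$-action extending the one on $B$. Denote by $\widetilde\map(T)$ the simplicial monoid of pairs $(\phi,f)$, where $\phi=(\alpha,\beta)\in\Phi$ and $f$ is a self map of $T$ with $fg=\alpha(g)f$ and $f|_B=\beta$. Let $\widetilde\aut(T)$ be the union of its homotopy invertible components. Suppose that $\pi_1T$ is characteristic in $\pi_1(T/F)$. By covering space theory, each simplex of $\aut^A(T/F)$ has exactly $|F|$ lifts to $T$, and each lift determines an element of $\Phi$. Hence
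\begin{equation}\label{lifts}
\aut^A(T/F)=\widetilde\aut(T)/F,
\end{equation}
where $F$ acts freely by composition with deck transformations.

\section{Lie models of pairs and of relative mapping spaces}

Consider cdgl's
$$
M=(\libc(U),d)\subset(\libc(U\oplus V),d)=L
$$
with $U$ and $V$ finite dimensional. We identify $V$ with the chain complex $L/(M+L^2)$. A map of pairs $\eta\colon(Y,B)\to(\re L,\re M)$ is a Maurer--Cartan element of $\Omega(Y)\hot L$ whose restriction to $B$ has coefficients in $M$. Its image $\bar\eta\in\Omega(Y,B)\otimes V$ is a cycle of degree $-1$, that is, a chain map $(sV)^\sharp\to\Omega(Y,B)$.

\begin{definition}
We call $\eta$ a {\em connection} on $(Y,B)$ with values in $(L,M)$ if $\bar\eta$ is a quasi-isomorphism.
\end{definition}

In Propositions \ref{extension} and \ref{mapping}, $F$ may be any finite group acting on any finite pair $(Y,B)$. Actions on free cdgl's are linear on generators. The first proposition adapts the construction in \cite{Ch}.

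\begin{proposition}\label{extension}
Let $F$ act on $M=(\libc(U),d)$, where $dU\subset M^2$, and let $\eta_B\colon B\to\re M$ be equivariant. Put $V=s^{-1}H_*(Y,B)$. Then $d$ extends to an equivariant differential on $L=\libc(U\oplus V)$ with $dV\subset U\oplus L^2$, and $\eta_B$ extends to an equivariant connection on $(Y,B)$ with values in $(L,M)$.
\end{proposition}

\begin{proof}
Give $V$ weight $1$ and $U$ weight $2$. Choose closed forms $\omega_i\in\Omega(Y,B)$ which span an $F$-stable subspace and represent a basis of $H^*(Y,B)$. Let $v_i$ be the dual basis of $V$. Start with the derivation $\partial$ equal to $d$ on $M$ and to $0$ on $V$. Let $\eta$ be the sum of $\sum\omega_i\otimes v_i$ and an invariant extension of $\eta_B$ to $\Omega(Y)\hot M$. The curvature
$$
\rho=\delta\eta+\partial\eta+\tfrac12[\eta,\eta]\in\Omega(Y,B)\hot L
$$
has weight at least $2$.

Suppose inductively that $\partial$ raises weight and that $\rho$ has weight at least $n\ge2$. The Bianchi identity $\delta\rho+\partial\rho+[\eta,\rho]=\partial^2\eta$ shows that $\delta\rho$ and $\partial^2\eta$ agree in weights $\le n$. Assume that the least weight $m$ occurring in $\partial^2V$ satisfies $m\le n$. Since $\partial^2$ is a derivation vanishing on $M$, the weight $m$ part of $\partial^2\eta$ is $\sum\omega_i\otimes(\partial^2v_i)_m$. This is exact in $\Omega(Y,B)\otimes L$, so every $(\partial^2v_i)_m$ is zero, a contradiction. Therefore $\partial^2V$ has weight $>n$, and the weight $n$ part $\rho_n$ is $\delta$-closed.

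Write $\rho_n=\sum\omega_i\otimes x_i+\delta\zeta$, with $x_i\in L$ and $\zeta\in\Omega(Y,B)\otimes L$ of weight $n$. The first summand is invariant, and by averaging we may take $\zeta$ invariant. Subtract $(-1)^{|\omega_i|}x_i$ from $\partial v_i$, and subtract $\zeta$ from $\eta$. The new curvature has weight $>n$, while $\bar\eta$ and $\eta|_B$ are unchanged. The process converges, and in the limit $\rho=0$ and $\partial^2=0$.
\end{proof}

\begin{definition}\label{model}
In the setting of \S1.3, a {\em Lie model} of $(Y,B)$ consists of $M\subset L$ and $\eta$ as above, an action of $F$ on $L$, and an action of $\Phi$ on $M$ compatible with that of $F$, such that:
\begin{itemize}
\item[(i)] $\eta$ is an $F$-equivariant connection on $(Y,B)$ with values in $(L,M)$;
\item[(ii)] $\eta|_B$ is a $\Phi$-equivariant connection on $(B,\emptyset)$ with values in $(M,0)$;
\item[(iii)] $dU\subset M^2$ and $dV\subset U\oplus L^2$.
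\end{itemize}
If $F=1$ and $B$ is connected and non-empty, we also allow {\em pointed} Lie models, in which $(B,\emptyset)$ is replaced by $(B,b)$ for a vertex $b$.
\end{definition}

Lie models always exist: apply Proposition \ref{extension} first to $(B,\emptyset)$ or $(B,b)$ with the group $\Phi$, and then to $(Y,B)$ with the group $F$. In an unpointed model $U$ has one generator of degree $-1$ for each component of $B$. Pointed models are connected.

Let $K$ be a cdgl with an $F$-action, and let $\psi\colon M\to K$ be an equivariant morphism. Denote by $\Hom^\psi_\bullet(L,K)$ the simplicial set of equivariant morphisms $L\to\Omega_\bullet\hot K$ extending $\psi$. Denote by $\map^\psi(Y,\re K)$ the space of equivariant maps extending $\re\psi\circ\eta|_B$.

\begin{proposition}\label{mapping}
If $\eta$ is an equivariant connection on $(Y,B)$ with values in $(L,M)$, then
$$
\Hom^\psi_\bullet(L,K)\longrightarrow\map^\psi(Y,\re K),\qquad\varphi\longmapsto\varphi\eta,
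$$
is a homotopy equivalence of Kan complexes.
\end{proposition}

\begin{proof}
Call the source $S(K)$ and the target $T(K)$. The cdgl $K$ is the limit of a tower of equivariant central extensions of finite dimensional dgl's, starting at $0$. So it suffices to prove the following for such an extension $K\to K/I$: the maps $S(K)\to S(K/I)$ and $T(K)\to T(K/I)$ are Kan fibrations, and over each vertex of $S(K/I)$ the induced map of fibres is an equivalence.

Let $P'\subset P$ be a finite pair, and put
$$
C_S=\Hom_F(V,\Omega(P,P')\otimes I),\qquad
C_T=\bigl(\Omega(P\times Y,\,P'\times Y\cup P\times B)\otimes I\bigr)^F.
$$
Evaluation on $\bar\eta$ is a chain map $C_S\to C_T$ of degree $-1$. It is a quasi-isomorphism, by the K\"unneth theorem and the exactness of $F$-invariants.

Take a map $P\to S(K/I)$ with a lift over $P'$. It lifts to an equivariant morphism of graded Lie algebras $\varphi\colon L\to\Omega(P)\otimes K$ which extends $\psi$ and agrees with the given lift over $P'$. As $I$ is central, $d\varphi-\varphi d$ vanishes on $M+L^2$, so it is a cycle of degree $-1$ in $C_S$. Changing $\varphi$ changes this cycle by an arbitrary boundary. Its class is therefore the complete obstruction to the lifting problem. In the same way, the complete obstruction to a lifting problem for $T$ is the class in $H_{-2}(C_T)$ of the curvature of any invariant lift with the prescribed restrictions. The curvature of $\varphi\eta$ is $(d\varphi-\varphi d)(\bar\eta)$, so the two obstructions correspond.

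For a horn inclusion both complexes are acyclic, so both maps are Kan fibrations. For $(P,P')=(\Delta^0,\emptyset)$ we find that corresponding fibres are either both empty or both non-empty. In the second case they are torsors under simplicial vector spaces of cycles. Their $j$-th homotopy groups are $H_0(C_S)$ and $H_{-1}(C_T)$, computed for $(\Delta^j,\partial\Delta^j)$. The map between them is evaluation on $\bar\eta$, hence an isomorphism.
\end{proof}

Given a Lie model, let $Z=\re L^\eta$ and $Z^{(n)}=\re{L/L^{n+1}}^\eta$ be the components which contain the image of $Y$.

\begin{proposition}\label{realization}
\begin{itemize}
\item[(a)] The map $\eta\colon Y\to Z$ is the Bousfield--Kan completion. Moreover, $Z=\varprojlim Z^{(n)}$ and $\varinjlim H^*(Z^{(n)})\cong H^*(Y)$.
\item[(b)] Every automorphism of $L$ preserves $Z$.
\end{itemize}
\end{proposition}

\begin{proof}
We ignore the group actions. By the five lemma, $\eta$ is a connection with values in $(L,0)$ on $(Y,\emptyset)$, or on $(Y,b)$ in the pointed case. For pointed models $\re L$ is connected and (b) is clear. For unpointed ones we prove that $Z$ is the only component whose vertices have non-zero class in $H_{-1}(L/L^2)\cong\Q$, which implies (b).

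By Proposition \ref{mapping}, the cdgl's carrying two connections on the same pair $(Y,\emptyset)$ or $(Y,b)$ are simplicially homotopy equivalent, compatibly with the maps from $Y$ up to homotopy. These equivalences and homotopies descend to the quotients by $L^{n+1}$. Thus it is enough to treat one connection of each kind.

Let $\eta'$ be the connection on $(Y,b)$ given by Proposition \ref{extension}, with values in $L'=(\libc(W),d')$. Here $W=s^{-1}\widetilde H_*(Y)$ and $d'$ is decomposable. Filter $\CE(L')$ by total bracket length. The associated graded complex computes the cohomology of a free Lie algebra, which is $\Q\oplus(sW)^\sharp$. So the inclusion of this subcomplex is a quasi-isomorphism. Since $\eta'$ is a connection, $\CE(L')\to\Omega(Y)$ is a quasi-isomorphism too. Now (a) for $L'$ follows from (R3).

Next let $L=\libc(\Q a\oplus W)$, with $|a|=-1$, $da=-\frac12[a,a]$ and $dw=d'w-[a,w]$. Then $L'$ is a sub cdgl of $(L,d_a)$, and $a+\eta'$ is a connection on $(Y,\emptyset)$. The simplicial set $\re{\lib(a)}$ consists of the two points $0$ and $a$. The preimage of $a$ in $\re L$ is $\re{(I,d_a)}$, where $I$ is the kernel of $L\to\lib(a)$.

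The ideal $I$ is the completed free Lie algebra on the elements $\ad_a^kw$. Its complex of indecomposables is $T(a)\otimes W$, where the tensor algebra $T(a)$ has differential $a\mapsto a^2$ and homology $\Q$. So $L'\to(I,d_a)$ is a quasi-isomorphism on indecomposables, and hence on each $I^n/I^{n+1}$. By (R2), $\re{L'/(L')^{n+1}}\simeq\re{(I/I^{n+1},d_a)}$ for all $n$. Realizations depend only on degrees $\ge-2$, and in those degrees the towers $\{I/I^{n+1}\}$ and $\{I/(I\cap L^{n+1})\}$ are pro-isomorphic. It follows that the preimage of $a$ is connected, so that it equals $Z$, and that (a) passes from $L'$ to $L$.
\end{proof}

\section{Lie models of relative universal fibrations}

Fix a Lie model of $(Y,B)$. Let $\Der^M_FL$ be the dgl of derivations of $L$ which vanish on $M$ and commute with $F$, with differential $D=[d,-]$. As a graded vector space it is $\Hom_F(V,L)$. Consider pairs $(\phi,\varphi)$, where $\phi=(\alpha,\beta)\in\Phi$ and $\varphi$ is an automorphism of $L$ such that
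\begin{equation}\label{cond}
\varphi|_M=\phi,\qquad\varphi g=\alpha(g)\varphi\quad\text{for all }g\in F.
\end{equation}
They are the rational points of an affine group scheme $\bG=\varprojlim\bG_n$, where $\bG_n\subset\Phi\times\GL(L/L^{n+1})$ is defined by the same conditions. The Lie algebra of $\bG$ consists of the cycles of degree $0$ in $\Der^M_FL$. An automorphism which is the identity on $M$ and on $V$ is unipotent on $L/L^2$, and so on every $L/L^{n+1}$. Thus the kernel of $\bG\to\Phi\times\GL(V)$ is pro-unipotent.

Let $\bb$ be the closed ideal of boundaries of degree $0$. Since the differential of $V$ is zero, $\bb$ acts trivially on $V$. Hence $\exp\bb$ is a normal pro-unipotent subgroup of $\bG$, and we put
$$
\bE=\bG/\exp\bb.
$$
The homomorphism $F\to\bG(\Q)$, $g\mapsto((c_g,g),g)$, has a normal image $\oF$ and a central kernel $C$. Note that $C=1$ if $A\ne\emptyset$ or $F=1$. The finite group $\oF$ embeds in $\bE$.

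\begin{definition}\label{admissible}
A closed subgroup $\bH\subset\bG$ is {\em admissible} if it contains $\oF$ and $\exp\bb$. Given such a subgroup, with pro-unipotent radical $\bU$, let $\g\subset\Der^M_FL$ be the connected sub dgl
$$
\g_k=\begin{cases}(\Der^M_FL)_k&\text{if }k>0,\\ \operatorname{Lie}\bU&\text{if }k=0.\end{cases}
$$
\end{definition}

Admissible subgroups correspond to closed subgroups of $\bE/\oF$. The theorems in the introduction concern $\bH=\bG$.

\begin{lemma}\label{levi}
There is a reductive algebraic subgroup $\bR\subset\bH$ with $\bH=\bU\rtimes\bR$. It contains $\oF$, which acts trivially on $\g$. Both $\g$ and $L\timest\g$ are cdgl's, and they are limits of finite dimensional algebraic representations of $\bR$.
\end{lemma}

\begin{proof}
The images $\bH_n\subset\bG_n$ of $\bH$ form a tower of surjections with unipotent kernels. By (G1), a Levi subgroup of $\bH_n$ lifts isomorphically to a Levi subgroup of $\bH_{n+1}$. Passing to the limit gives $\bR$.

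The group $\bU$ maps trivially to $\Phi$, so it commutes with $\oF$. Write $g\in\oF$ as $ur$ with $u\in\bU(\Q)$ and $r\in\bR(\Q)$. Then $u$ and $r$ commute, so $u$ has finite order and is trivial. Elements of $\g$ commute with $F$ by definition.

On the finite dimensional space $L/L^2$, the Lie algebra $\g_0$ acts nilpotently and elements of positive degree raise degree. So $\g$ acts nilpotently on $L/L^2$, and hence on each $L/L^{n+1}$. If $\g^{(n)}$ is its image in $\Der(L/L^{n+1})$, then $L\timest\g$ is the limit of the nilpotent dgl's $(L/L^{n+1})\timest\g^{(n)}$, on which $\bR$ acts algebraically.
\end{proof}

Put $R=\bR(\Q)$. Let $\End_\bullet$ be the simplicial monoid whose $n$-simplices are the pairs $(\phi,\varphi)$, where $\varphi$ is an $\Omega_n$-linear dgl endomorphism of $\Omega_n\hot L$ which satisfies (\ref{cond}) and whose vertices send $Z$ to $Z$. The last condition selects a union of components. It holds for automorphisms, by Proposition \ref{realization}(b).

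\begin{lemma}\label{group}
The components of $\End_\bullet$ which meet $\bH(\Q)$ form the simplicial group
$$
\cG=\exp_\bullet\g\rtimes R.
$$
For $\bH=\bG$ these are exactly the homotopy invertible components, and $\pi_0\cG=\bE(\Q)$.
\end{lemma}

\begin{proof}
An $n$-simplex $\varphi$ induces a chain map $V\to\Omega_n\otimes V$. The differential of $V$ is zero, so the coefficients of this map are closed forms, and those of degree $0$ are constant. In particular all the vertices of a component induce the same endomorphism of $V$. A vertex which is invertible on $V$ is invertible on $L/L^2$, hence on $L$. So the homotopy invertible components are those which meet $\bG(\Q)$.

Suppose that a vertex $\varphi_0$ of $\varphi$ lies in $\bH(\Q)$, and put $u=\varphi\varphi_0^{-1}$. This is $F$-equivariant and the identity on $M$. On $\Omega_n\otimes V$, the map $u-1$ raises the degree of forms. Hence $u$ is unipotent on each $\Omega_n\otimes L/L^m$, and $\theta=\log u$ is a cycle of degree $0$ in $\Omega_n\hot\Der^M_FL$ that vanishes at the chosen vertex.

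Write $\theta=\sum_{k\ge0}\theta_k$, with $\theta_k$ a $k$-form with values in derivations of degree $k$. Then $\delta\theta_0=\pm D\theta_1$, so $\theta_0$ is constant modulo $\bb$. As it vanishes at a vertex, it takes values in $\bb\subset\g_0$. Thus $u\in\exp_n\g$, and $\varphi=u\varphi_0\in\exp_n\g\cdot R$.

Conversely, all vertices of $\exp_\bullet\g\cdot R$ lie in $\bH(\Q)$, and the product is semidirect because $\bU\cap\bR=1$. Finally, $\pi_0\cG=H_0(\g)\rtimes R=\bH(\Q)/\exp\bb$.
\end{proof}

\begin{theorem}\label{main}
Assume that $Y$ is nilpotent or, more generally, $\Q$-good. Then
$$
\cale^A(X_\Q)\cong\bE(\Q)/\oF.
$$
Let $\bH$ be admissible, and let $G\subset\cale^A(X_\Q)$ be the image of $\bH(\Q)$. There is a map of fibration sequences
$$
\xymatrix{
X_\Q\ar[r]\ar[d]&B(*,\aut^A_G(X_\Q),X_\Q)\ar[r]\ar[d]^\simeq&B\aut^A_G(X_\Q)\ar[d]\\
\re L^\eta_{h\oF}\ar[r]&\re{L\timest\g}^\eta_{hR}\ar[r]&\re\g_{h(R/\oF)}}
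$$
whose outer vertical maps have homotopy fibres $K(C,1)$ and $K(C,2)$ respectively. In particular, all three maps are homotopy equivalences if $A\ne\emptyset$ or $F=1$.
\end{theorem}

\begin{proof}
We begin by making the action of $F$ on $Z$ free. For a non-empty set $\Sigma$, let $E\Sigma$ be the contractible Kan complex whose set of $n$-simplices is $\Sigma^{n+1}$. If $A\ne\emptyset$, let $E=E\Sigma$ with $\Sigma$ the set of vertices of $B$. It contains $B$, the group $\Phi$ acts on it, and $F$ acts freely. If $A=\emptyset$, let $E=EF$, on which $\Phi=\Aut F$ acts in the obvious way and $F$ acts by left translation.

Put $T=Z\times E$, with the diagonal action of $F$ and the diagonal embedding of $B$. Since $Y$ is a free $F$-complex, the inclusion of $B$ in $E$ extends to an equivariant map $Y\to E$. Together with $\eta$ this gives an equivariant map $Y\to T$ under $B$. It is the $\Q$-completion by Proposition \ref{realization}, so $T/F$ is a model of $X_\Q$ under $A$. The group $\pi_1T$ is divisible by (R1). It is therefore the smallest subgroup of finite index in $\pi_1(T/F)$, and (\ref{lifts}) applies.

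Letting $(\phi,\varphi)$ act on $T$ by $\re\varphi\times\phi$ defines a map of monoids $\End_\bullet\to\widetilde\map(T)$. We claim that it is a homotopy equivalence. Fix $\phi=(\alpha,\beta)$, and write $\map^\phi$ for $\alpha$-equivariant maps whose restriction to $B$ is $\beta$ followed by the structure map of the target. Consider
$$
\End^\phi_\bullet\longrightarrow\map^\phi(T,T)\longrightarrow\map^\phi(T,Z)\longrightarrow\map^\phi(Y,Z).
$$
The second map is an equivalence because $T$ is free and $E$ is contractible. The third is an equivalence because $Y\to T$ is a rational homology equivalence of free $F$-complexes and $Z$ is local. The composite is the restriction to some components of the equivalence in Proposition \ref{mapping}, for $K=L$ with the action twisted by $\alpha$ and $\psi=\phi$. This proves the claim. By Lemma \ref{group} and (\ref{lifts}), $\cale^A(X_\Q)\cong\bE(\Q)/\oF$, and $\cG$ is equivalent to the preimage of $\aut^A_G(X_\Q)$ in $\widetilde\aut(T)$.

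Next we divide by $F$. If $A\ne\emptyset$, put $\cH=\cG$. If $A=\emptyset$, then $E$ is a simplicial group, and we put $\cH=E\rtimes\cG$. It acts on $T$ by
$$
(h,(\alpha,\varphi))\cdot(z,e)=(\re\varphi z,\ \alpha(e)h^{-1}).
$$
Here the deck transformation $g$ is the element $(g^{-1},(c_g,g))$, and these elements form a normal subgroup. In both cases, then, $\cH$ contains the deck group $F$ as a normal subgroup, and the projections $\cH\to\cG$ and $T\to Z$ are compatible homotopy equivalences. By (\ref{lifts}),
$$
\cH/F\longrightarrow\aut^A_G(T/F)
$$
is an equivalence of monoids acting on $T/F$. So the universal fibration is $(T/F)_{h(\cH/F)}\to B(\cH/F)$, and its total space is $T_{h\cH}\simeq Z_{h\cG}$. We obtain a map from the universal fibration to
$$
Z_{h\oF}\longrightarrow Z_{h\cG}\longrightarrow B(\cG/\oF)
$$
which is an equivalence on total spaces. The surjection $\cH/F\to\cG/\oF$ has trivial kernel if $A\neq\emptyset$, and kernel $E/C\simeq K(C,1)$ otherwise. This gives the stated homotopy fibres.

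Finally, $\cG=\exp_\bullet\g\rtimes R$ acts freely on the contractible space $\cP\times ER$. The isomorphisms of Lemma \ref{borel} are $R$-equivariant, so
$$
Z_{h\cG}\simeq(\cP\times_{\exp_\bullet\g}Z)_{hR}=\re{L\timest\g}^\eta_{hR}.
$$
Since $\oF$ acts trivially on $\cP$, we get in the same way, and compatibly, $B(\cG/\oF)\simeq\re\g_{h(R/\oF)}$.
\end{proof}

\begin{rem}\label{recover}
Suppose that $A$ and $X$ are connected and nilpotent. Take $F=1$ and a pointed Lie model; these are the models used in \cite{FFM2}. Then $\aut^A(X_\Q)\simeq\aut^{A_\Q}(X_\Q)$. The Malcev complete group $\aut^M_{\mathcal G}(L)$ considered there is the group of rational points of a pro-unipotent admissible subgroup $\bH$. For this subgroup $R=1$ and $\g=\mathcal Der^ML$, and Theorem \ref{main} becomes \cite[Theorem 0.1]{FFM2}.
\end{rem}

We close this section by removing the hypothesis on $Y$. Take $F=1$, so that $(Y,B)=(X,A)$. Let $\mathcal N$ be the class of connected rational nilpotent spaces whose homotopy is finite dimensional in total. Consider a tower $\{T_n\}$ in $\mathcal N$, under $X$, with $\varinjlim H^*(T_n)\cong H^*(X)$. Suitable Postnikov sections of the stages of the Bousfield--Kan tower form one \cite[Ch.~III, \S6]{BK}. For every $T\in\mathcal N$,
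\begin{equation}\label{pro}
\operatorname{hocolim}_n\map(T_n,T)\simeq\map(X,T).
\end{equation}
Indeed, this is the hypothesis when $T$ is an Eilenberg--Mac Lane space. The general case follows by induction on a principal refinement of the Postnikov tower of $T$.

In the $\infty$-category of pro-spaces, the space of maps from $\{T_n\}$ to $\{T'_m\}$ is $\operatorname{holim}_m\operatorname{hocolim}_n\map(T_n,T'_m)$. By (\ref{pro}), all the towers above define the same pro-space $X^\wedge$. Let $\aut^A(X^\wedge)$ be its monoid of self equivalences under $A$. It acts on the homotopy limit $\Q_\infty X$.

\begin{theorem}\label{tower}
Let $X$ be any finite connected complex and $A$ any subcomplex, and take $\bH=\bG$. Then $\pi_0\aut^A(X^\wedge)\cong\bE(\Q)$, and the fibration
$$
\Q_\infty X\longrightarrow B(*,\aut^A(X^\wedge),\Q_\infty X)\longrightarrow B\aut^A(X^\wedge)
$$
has the homotopy type of $\re L^\eta\to\re{L\timest\g}^\eta_{hR}\to\re\g_{hR}$.
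\end{theorem}

\begin{proof}
By (R1) and Proposition \ref{realization}, $X^\wedge$ is represented by $\{Z^{(n)}\}$. The monoid $\End_\bullet$ acts on this tower under $A$. By (\ref{pro}),
$$
\map^A(X^\wedge,X^\wedge)\simeq\operatorname{holim}_m\map^A(X,Z^{(m)})\simeq\map^A(X,Z).
$$
The resulting map $\End_\bullet\to\map^A(X,Z)$ is the equivalence of Proposition \ref{mapping}. So Lemma \ref{group} gives $\cG\simeq\aut^A(X^\wedge)$, compatibly with the actions on $Z$. Conclude with Lemma \ref{borel}, as in the last paragraph of the preceding proof.
\end{proof}

When $X$ is not $\Q$-good, we make no claim about self equivalences of the space $\Q_\infty X$ which do not come from the tower.

\section{The universal fibration before rationalization}

In this section $Y$ is nilpotent, so $\eta\colon Y\to Z$ is its rationalization. Actions and equivariant maps are meant in the homotopy coherent sense, and $H^*_F$ is Borel cohomology. For an $F$-space $T$ under $B$, write $\cA(T)$ for the monoid of equivariant self equivalences under $B$. Thus $\cA(Y)$ is the part of $\widetilde\aut(Y)$ lying over $1\in\Phi$. The proof of Theorem \ref{main} gives
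$$
\pi_0\cA(Z)=\bE_1(\Q),\qquad\text{where }\bE_1=\ker(\bE\to\Phi).
$$
Rationalization is functorial and our cover is characteristic. So there are compatible maps of monoids $\cA(Y)\to\cA(Z)$ and $\aut^A(X)\to\aut^A(X_\Q)$, both denoted by $r$, and a map between the universal fibrations of $X$ and $X_\Q$.

\begin{proposition}\label{postnikov}
\begin{itemize}
\item[(i)] For $j\ge1$, the group $\pi_j\cA(Y)$ is finitely generated and $\pi_j\cA(Y)\otimes\Q\cong\pi_j\cA(Z)$.
\item[(ii)] The map $\pi_0r$ has finite kernel, and $\pi_0\cA(Z)$ is countable.
\item[(iii)] The elements of $\pi_0\cA(Y)$ acting trivially on $H_*(Y)$ form a finitely generated group.
\item[(iv)] If $S\subset\pi_0\cA(Z)$ is finitely generated and preserves a lattice in $H_*(Z)$, then a subgroup of finite index in $S$ lies in the image of $r$.
\end{itemize}
\end{proposition}

\begin{proof}
Refine the Postnikov tower of $Y$ by the lower central series of the action of $\pi_1Y$ on each $\pi_nY$. This gives a functorial tower $\cdots\to Y_k\to Y_{k-1}\to\cdots\to Y_0=*$, in which $Y_{k-1}$ is obtained functorially from $Y_k$. The map $Y_k\to Y_{k-1}$ is principal with fibre $K(\Pi_k,n_k)$, where $\Pi_k$ is a finitely generated $\Z F$-module. Its rationalization is the corresponding tower $\{Z_k\}$ of $Z$, with groups $\Pi_k\otimes\Q$, see \cite{HMR}.

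Equivariant maps under $B$ from $Y_k$ to $Y_k$ are equivalent to those from $Y$ to $Y_k$. Those from $Z$ or from $Z_k$ to $Z_k$ are equivalent to those from $Y$ to $Z_k$. As $Y$ is a finite free $F$-complex, it follows that for each $j\geq0$ we have $\pi_j\cA(Y)=\pi_j\cA(Y_k)$ and $\pi_j\cA(Z)=\pi_j\cA(Z_k)$ for $k$ large. We therefore argue by induction on $k$.

Write $\Pi=\Pi_k$ and $n=n_k$. Let $\cK$ be the space of equivariant maps $Y_{k-1}\to K(\Pi,n+1)$ with an equivariant null homotopy over $B$. Its homotopy groups are $\pi_j\cK=H^{n+1-j}_F(Y_{k-1},B;\Pi)$. It classifies equivariant principal $K(\Pi,n)$-fibrations over $Y_{k-1}$ with a lift of $B$. Let $\kappa\in\pi_0\cK$ be the class of $Y_k$. Self equivalences of $Y_k$ are the same as self equivalences of the arrow $Y_k\to Y_{k-1}$. Hence $B\cA(Y_k)$ is the component of $\kappa$ in the total space of the fibration
\begin{equation}\label{moduli}
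\cK\longrightarrow\cK_{h(\cA(Y_{k-1})\times\Aut_F\Pi)}\longrightarrow B\bigl(\cA(Y_{k-1})\times\Aut_F\Pi\bigr).
\end{equation}
The same holds for $Z_k$, compatibly with rationalization. The groups $H^*_F(Y_{k-1},B;\Pi)$ are finitely generated, and their rationalizations are the groups $H^*_F(Z_{k-1},B;\Pi\otimes\Q)$. So (i) follows from the long exact sequences and the five lemma.

The ends of these sequences give a diagram with exact rows
\begin{equation}\label{ends}
\vcenter{\xymatrix{
1\ar[r]&I\ar[r]\ar[d]&\pi_0\cA(Y_k)\ar[r]\ar[d]^r&\Stab_\Delta(\kappa)\ar[r]\ar[d]&1\\
1\ar[r]&I\otimes\Q\ar[r]&\pi_0\cA(Z_k)\ar[r]&\Stab_{\Delta'}(\kappa_\Q)\ar[r]&1.}}
\end{equation}
Here $I$ is the cokernel of $\pi_1\cA(Y_{k-1})\to H^n_F(Y_{k-1},B;\Pi)$, a finitely generated abelian group, and
$$
\Delta=\pi_0\cA(Y_{k-1})\times\Aut_F\Pi,\qquad\Delta'=\pi_0\cA(Z_{k-1})\times\Aut_F(\Pi\otimes\Q).
$$
The kernel of $\Aut_F\Pi\to\Aut_F(\Pi\otimes\Q)$ is finite, so (ii) follows by induction. We also note that $\Aut_F\Pi$ has image of finite index in $\Aut_F(\Pi/\mathrm{tors})$. Indeed, an automorphism lifts whenever it fixes the class of $\Pi$ in the finite group $\operatorname{Ext}^1_{\Z F}(\Pi/\mathrm{tors},\mathrm{tors})$.

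For (iii) and (iv) we use the following observation. Let a group map to $\pi_0\cA(Z)$. Let $\mathcal C$ be a class of its finite dimensional representations which contains $H_*(Z)$ and is closed under subquotients, extensions and tensor products. Then $\mathcal C$ contains every $\Pi_k\otimes\Q$. To see this, assume that it contains each $H_i(Z_{k-1})$. The relative Hurewicz theorem gives $\Pi_k\otimes\Q\cong H_{n_k+1}(Z_{k-1},Z)$, which is then in $\mathcal C$. The Serre spectral sequence of $Z_k\to Z_{k-1}$ now shows that each $H_i(Z_k)$ is in $\mathcal C$.

By this observation, the group in (iii) acts unipotently on each $\Pi_k\otimes\Q$. Its image in $\Aut_F\Pi_k$ is thus an extension of a finitely generated nilpotent group by a finite group, and all its subgroups are finitely generated. This last property is inherited by subgroups and extensions, so (iii) follows from (\ref{ends}).

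For (iv), let $J_k\subset\pi_0\cA(Z_k)$ be the image of $r$. We show that the image $S_k$ of $S$ lies in $J_k$ after replacing $S$ by a subgroup of finite index. By the observation and Lemma \ref{lattice}, $S$ preserves a lattice in $\Pi\otimes\Q$. So a subgroup of finite index preserves $\Pi/\mathrm{tors}$. By induction and the note above, we may assume that the image of $S$ in $\Delta'$ lies in the image of $\Delta$. Its preimage in $\Delta$ permutes the finite set of classes which rationalize to $\kappa_\Q$, so a subgroup of finite index fixes $\kappa$. By (\ref{ends}) we may thus assume that $S_k\subset(I\otimes\Q)\cdot J_k$.

The image $\Lambda$ of $I$ is a lattice in $I\otimes\Q$, and it is a normal subgroup of $J_k$. Since $S_k$ is finitely generated, it lies in the group $(\frac1m\Lambda)\cdot J_k$ for some $m$. In that group $J_k$ has finite index.
\end{proof}

\begin{theorem}\label{arith}
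The group scheme $\bE$ is a linear algebraic group. The homomorphism
$$
r\colon\cale^A(X)\longrightarrow\cale^A(X_\Q)\subset(\bE/\oF)(\Q)
$$
has finite kernel and arithmetic image. For $j\ge2$, the group $\pi_jB\aut^A(X)$ is finitely generated, and $\pi_jB\aut^A(X)\otimes\Q\cong H_{j-1}(\Der^M_FL)$.
\end{theorem}

\begin{proof}
Take $\bH=\bG$, so that $\bE=\exp H_0(\g)\rtimes\bR$. The space $H_0(\g)$ is a limit of finite dimensional vector spaces, and it is countable by Proposition \ref{postnikov}(ii). So it is finite dimensional, and $\bE$ is algebraic.

The tautological Maurer--Cartan element on $Z$ identifies $sH(L/L^2)$ with $H_*(Z)\cong H_*(Y)$, or with the reduced homology if the model is pointed. This is natural in automorphisms of $L$. So the action on $H_*(Y)$ comes from an algebraic representation $\rho$ of $\bE$. The kernel of $\rho|_{\bE_1}$ acts trivially on the outer terms of the exact sequence $H(L/L^2)\to V\to U$. It therefore acts unipotently on $V$, and is unipotent.

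Let $J\subset\bE_1(\Q)$ be the image of $\pi_0\cA(Y)$. By (G2), Proposition \ref{postnikov}(iv) applies to any arithmetic subgroup of $\bE_1$. Hence $J$ contains an arithmetic subgroup. Then $\rho(J)$ contains an arithmetic subgroup of $\rho(\bE_1)$, and it preserves the image of $H_*(Y;\Z)$. So $\rho(J)$ is arithmetic, and in particular finitely generated. By Proposition \ref{postnikov}(iii), $J$ is finitely generated.

Filter a faithful representation of $\bE_1$ by subrepresentations so that the normal unipotent subgroup $\ker(\rho|_{\bE_1})$ acts trivially on the quotients. These quotients are representations of $\rho(\bE_1)$, so $J$ preserves a lattice in each of them. By Lemma \ref{lattice} it preserves a lattice in the whole representation. Thus $J$ is also contained in an arithmetic subgroup, and it is arithmetic.

The subgroups $\pi_0\cA(Y)\subset\pi_0\widetilde\aut(Y)$ and $\bE_1\subset\bE$ have finite index. So $\pi_0\widetilde\aut(Y)\to\bE(\Q)$ has finite kernel and arithmetic image. Dividing by $F$, and using (\ref{lifts}) and (G2), gives the second assertion. The last one follows from Proposition \ref{postnikov}(i), (\ref{lifts}), Theorem \ref{main} and (R1).
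\end{proof}

Now let $\bH$ be admissible, and let $G\subset\cale^A(X)$ be a subgroup such that $r(G)$ is arithmetic in the image of $\bH$ in $\bE/\oF$. By Theorem \ref{arith} and (G2), we may take $\bH=\bG$ and $G=\cale^A(X)$. We may also take the preimage in $\cale^A(X)$ of any algebraic subgroup, such as the stabilizer of a set of rational cohomology classes of $X$. The image $\Gamma\subset R/\oF$ of $G$ is an arithmetic subgroup of $\bR/\oF$. Let $\widetilde\Gamma\subset R$ be its preimage.

\begin{theorem}\label{integral}
There is a map of fibration sequences
$$
\xymatrix{
X\ar[r]\ar[d]&B(*,\aut^A_G(X),X)\ar[r]\ar[d]&B\aut^A_G(X)\ar[d]\\
\re L^\eta_{h\oF}\ar[r]&\re{L\timest\g}^\eta_{h\widetilde\Gamma}\ar[r]&\re\g_{h\Gamma}}
$$
in which the three vertical maps are rational homology equivalences. The right hand map is also an isomorphism on $\pi_j\otimes\Q$ for $j\ge2$.
\end{theorem}

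\begin{proof}
Compose the map of universal fibrations induced by $r$ with the one in Theorem \ref{main}. The image of $G$ lies in $H_0(\g)\rtimes\Gamma$, so the map on bases lifts to the covering $\re\g_{h\Gamma}$ of $\re\g_{h(R/\oF)}$. This gives the diagram. The map on fibres is a rational homology equivalence, since both spaces have homology $H_*(Y)_F$. The statement on homotopy groups is part of Theorem \ref{arith}, which also shows that $H(\g)$ has finite type. In particular $\re\g$ is nilpotent.

The map on bases lies over $B\Gamma$. Let $f\colon P\to\re\g$ be the induced map of homotopy fibres. We claim that $f$ is a homology isomorphism with coefficients in any finite dimensional unipotent representation of $\pi_1\re\g$. By (G2), $\pi_1P$ maps with finite kernel onto an arithmetic subgroup of the unipotent group $\pi_1\re\g$. So $\pi_1f$ is an isomorphism on group homology with trivial rational coefficients, and hence with unipotent ones. On universal covers $f$ is a rational equivalence, and $\pi_1\re\g$ acts unipotently on the homology of its universal cover. Comparing the spectral sequences of the universal coverings proves the claim.

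The group $\pi_1\re\g$ acts unipotently on $H_*(Y)_F$. By the claim and the Serre spectral sequence, the total spaces over $P$ and over $\re\g$ are rationally homology equivalent. Taking homotopy orbits under $\Gamma$ finishes the proof.
\end{proof}

As in \cite{BZ}, semisimplicity now determines the cohomology ring.

\begin{corollary}\label{cohom}
There is an isomorphism of graded algebras
$$
H^*(B\aut^A_G(X);\Q)\cong H^*\bigl(\Gamma;H^*(\CE(\g))\bigr).
$$
\end{corollary}

\begin{proof}
By (R3), $\CE(\g)\to\Omega(\re\g)$ is a $\Gamma$-equivariant quasi-isomorphism of algebras. So Theorem \ref{integral} identifies the left hand side with the hypercohomology algebra $\mathbb H^*(\Gamma;\CE(\g))$. Let $\mathcal B\subset\mathcal Z\subset\CE(\g)$ be the coboundaries and the cocycles.

The complex $\CE(\g)$ is a union of algebraic representations of the reductive group $\bR/\oF$. It therefore splits equivariantly as the sum of its cohomology and an acyclic complex containing $\mathcal B$. It follows that the two algebra maps
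$$
\mathbb H^*(\Gamma;\CE(\g))\longleftarrow\mathbb H^*(\Gamma;\mathcal Z)\longrightarrow\mathbb H^*(\Gamma;\mathcal Z/\mathcal B)
$$
are surjective and have the same kernel, namely $\mathbb H^*(\Gamma;\mathcal B)$.
\end{proof}

\section{Some examples}

The first family involves complexes $X$ which need not be nilpotent, and subcomplexes restricted only by their dimension.

\begin{ex}[Quotients of products of spheres]
Let a finite group $F$ act freely and smoothly on $Y=(S^d)^n$, where $d\ge3$ is odd. Put $X=Y/F$ and $W=H_d(Y)$, and let $A\subset X$ be any subcomplex of dimension less than $d$. Then $Z=K(W,d)$. Apply (\ref{moduli}) to $Z\to*$. The class $\kappa$ lies in $(\widetilde H^d(B)\otimes W)^F=0$, so there is a fibration sequence
$$
\cK_0\longrightarrow B\cA(Z)\longrightarrow B\Aut_FW.
$$
The fibre $\cK_0$ is a connected product of Eilenberg--Mac Lane spaces with homotopy groups
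$$
P_j=\bigl(\widetilde H^{d-j}(B)\otimes W\bigr)^F,\qquad j\ge1,
$$
where $\widetilde H^{-1}(\emptyset)=\Q$.

The group $P_1$ acts trivially on $H_*(Z)$, and $\Aut_FW$ has no non-trivial normal subgroup consisting of unipotent elements. So $P_1$ is the group of rational points of the unipotent radical of $\bE$, and $\re\g\simeq\cK_0$. Corollary \ref{cohom} gives an isomorphism of algebras
$$
H^*(B\aut^A(X);\Q)\cong H^*(\Gamma;\Lambda P^\sharp),
$$
where $\Lambda$ denotes the free graded commutative algebra. Up to a finite kernel, $\Gamma$ is commensurable with $\Aut_FH_d(Y;\Z)$. For $F=1$ and $A=\emptyset$ this is the formula of \cite{BZ} for products of odd spheres.

For a specific case, let $p$ be a prime and $m\ge1$. Let $F=\Z/p$ act on $S^d\times(S^d)^{pm}$, freely on the first factor and by permuting the others in $m$ cycles. Then $X$ is not nilpotent, and $W=\Q^{m+1}\oplus\Q(\zeta_p)^m$. Up to a finite kernel, $\Gamma$ is commensurable with $\GL_{m+1}(\Z)\times\GL_m(\Z[\zeta_p])$.
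\end{ex}

The second example illustrates Theorem \ref{tower} and shows why the results of \S4 need a hypothesis on $X$.

\begin{ex}[A wedge of spheres]\label{wedge}
Let $A=S^1\subset X=S^1\vee S^2$ and $F=1$. A pointed Lie model is
$$
M=(\lib(u),0)\subset L=(\libc(u,v),0),\qquad|u|=0,\quad|v|=1.
$$
Evaluation at $v$ identifies $\Der^M_kL$ with $L_{k+1}$. The elements of $\bG(\Q)$ are the automorphisms $v\mapsto f(\ad_u)v$, with $f$ an invertible power series, and $\bb=0$. Thus $R=\Q^*$ and $\g_0\cong u\,\Q[[u]]$. By Theorem \ref{tower},
$$
\pi_0\aut^A(X^\wedge)\cong\Q[[u]]^*,\qquad\pi_jB\aut^A(X^\wedge)\cong L_j\quad\text{for }j\ge2.
$$
On the other hand, $\cale^A(X)$ is the group of units $\{\pm t^k\}$ of $\Z[t,t^{-1}]$. Its image in $\Q^*$ is finite, so $\re\g_{h\Gamma}$ has first homology containing the infinite dimensional space $\g_0$, whereas $H_1(B\aut^A(X);\Q)=\Q$. Hence the conclusion of Theorem \ref{intro3} fails for this pair.
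\end{ex}

\end{document}
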